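\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{A short proof of the fundamental theorem of algebra\\
on real alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Ghiloni--Perotti fundamental theorem of algebra
with multiplicities for admissible polynomials over a real alternative
algebra. One identity locates the zeros and a sign argument counts them.
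The proof shows that the multiplicities add up to the degree exactly when the
leading coefficient has nonzero norm. This condition, which is tacit in the
original statement, is automatic over the quaternions, the octonions and the
Clifford algebras $\R_n$. An example over the split quaternions shows that it
cannot be omitted in general.
\end{abstract}

Keywords: Fundamental theorem of algebra, Alternative algebras, Slice regular
polynomials, Clifford algebras

Math.\ Subj.\ Class: 30C15, 30G35, 17D05

\section{Introduction}

In \cite{Niven}, I.\ Niven studied quaternionic polynomial equations by
reducing them to a linear equation on each set of quaternions with given trace
and norm. Topological proofs of the existence of a root were found by
Eilenberg and Niven \cite{EN} for $\HH$ and by Jou \cite{Jou} for $\Oc$; for an
elementary proof covering both, see Sakkalis \cite{Sakkalis}. Pogorui and
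Shapiro \cite{PS} described the zeros of a quaternionic polynomial through a
real polynomial of twice its degree. The count with multiplicities is due to
Gentili and Struppa \cite{GS} for $\HH$ and to Ghiloni and Perotti
\cite{GPcam} for $\Oc$.

Ghiloni and Perotti \cite[Theorem~26]{GP} then extended the count to
\emph{admissible} polynomials $p$ over any finite--dimensional real alternative
algebra with an antiinvolution. Theirs is the only proof we know in this
generality. It uses a structure theorem for the zeros of slice functions, a
remainder theorem for slice regular functions, and a comparison between the
multiplicities of $p$, of its normal polynomial $N(p)$ and of the restriction
of $N(p)$ to a complex plane. The theory of zeros was developed further by
Ghiloni, Perotti and Stoppato \cite{GPS}. For octonion division algebras,
Chapman \cite[Theorems~3.3 and~3.4]{Chapman} gave an algebraic proof of the
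correspondence between the roots of $p$ and those of $N(p)$, one inclusion at
a time and without multiplicities.

The proof given here consists of two short lemmas. Lemma~\ref{lem:zero}
obtains both directions of that correspondence from one identity.
Lemma~\ref{lem:sign} shows that $N(p)$ does not change sign on the real line.
All the multiplicities can then be read from the factorization of $N(p)$ over
$\R$. We use no slice function theory, we never divide $p$ by anything, and we
count real, spherical and isolated zeros together. Apart from elementary
facts, we need only Artin's Theorem and the fundamental theorem of algebra
over $\C$.

The plan of passing to a real polynomial is that of the works just cited. The
element $K$ in Lemma~\ref{lem:zero} comes from \cite[Lemma~18]{GP}, and
relatives of our identity, written for the linear remainder of a division,
occur in the proofs of \cite[Corollary~23]{GP} and
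\cite[Theorem~3.4]{Chapman}. Our contribution is to let this identity do all
the algebraic work and to replace the remainder theorem and the comparison of
multiplicities by the sign argument.

The original statement needs one correction. In \cite{GP} it is asserted that
$N(p)$ has degree $2m$ when $p$ is admissible of degree $m$. This requires the
leading coefficient $a_m$ to have nonzero norm, which admissibility does not
guarantee. Indeed, \emph{as printed, \cite[Theorem~26]{GP} is false}:
Example~\ref{ex:counter} is an admissible quadratic polynomial without zeros.
We prove that, for every admissible $p\ne0$, the multiplicities add up to
$\frac12\deg N(p)$. This gives the full conclusion of \cite[Theorem~26]{GP}
whenever $n(a_m)\ne0$, and shows that it fails in every other case.

Section~\ref{sec:adm} recalls the definitions. Section~\ref{sec:FTA} contains
the theorem, its proof and two examples. No result of \cite{GP} is assumed.

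\section{Admissible polynomials on the quadratic cone}
\label{sec:adm}

\subsection{The quadratic cone}

Throughout, $A$ is a finite--dimensional real alternative algebra with unity,
and $x\mapsto x^c$ is a linear map of $A$ such that $(x^c)^c=x$,
$(xy)^c=y^cx^c$ and $1^c=1$. Subalgebras contain $\R=\R1$. We write
$t(x):=x+x^c$ and $n(x):=xx^c$; these elements need not be real. Artin's
Theorem \cite[Theorem~3.1]{Schafer} states that any two elements of $A$
generate an associative subalgebra.

\begin{definition}[\cite{GP}]
The \emph{normal cone}, the \emph{quadratic cone} and the set of
\emph{square roots of $-1$} are
\begin{align*}
N_A&:=\{0\}\cup\{x\in A\ |\ n(x)=n(x^c)\in\R\setminus\{0\}\},\\
Q_A&:=\R\cup\{x\in A\ |\ t(x),n(x)\in\R,\ t(x)^2<4n(x)\},\\
\Sp_A&:=\{J\in A\ |\ t(J)=0,\ n(J)=1\}.
\end{align*}
\end{definition}

The identity $x^2=x\,t(x)-n(x)$ shows that $\Sp_A=\{J\in Q_A\ |\ J^2=-1\}$,
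which is the definition in \cite{GP}. As there, we assume $\Sp_A\ne\emptyset$.

For $z=\alpha+i\beta\in\C$ with $\beta\ge0$, consider the ``sphere''
\[\Sp_z:=\{\alpha+\beta J\ |\ J\in\Sp_A\}.\]
Its points have trace $2\alpha$ and norm $\alpha^2+\beta^2$, so these spheres
are pairwise disjoint subsets of $Q_A$. They cover $Q_A$: for
$x\in Q_A\setminus\R$, take $\alpha=t(x)/2$, $\beta=\sqrt{n(x)-\alpha^2}$ and
$J=(x-\alpha)/\beta$.

\subsection{Normal polynomial and multiplicities}

Let $p(x)=\sum_{j=0}^m x^ja_j$ with $a_j\in A$, and let
$V(p):=\{x\in Q_A\ |\ p(x)=0\}$. Substituting a complex number for $x$ gives an
element of $A\otimes_\R\C=A\oplus iA$, where $i$ is central:
\[P(z):=\sum_j z^ja_j=u(z)+i\,v(z),\qquad u(z),v(z)\in A.\]
For $z=\alpha+i\beta$ and $J\in\Sp_A$ we have
$(\alpha+\beta J)^j=\RE(z^j)+J\IM(z^j)$, and hence
\begin{equation}\label{eq:value}
p(\alpha+\beta J)=u(z)+Jv(z).
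\end{equation}
The \emph{normal polynomial} of $p$ is
$N(p)(x):=\sum_{j,k}x^{j+k}(a_ja_k^c)$. The same substitution turns it into
\begin{equation}\label{eq:normal}
G(z):=\sum_{j,k}z^{j+k}(a_ja_k^c)
=\big(u(z)+i\,v(z)\big)\big(u(z)^c+i\,v(z)^c\big).
\end{equation}

\begin{definition}[\cite{GP}]
The polynomial $p$ is \emph{admissible} if the real span
$\langle u(z),v(z)\rangle$ lies in $N_A$ for every $z\in\C$. If $p\ne0$ is
admissible, the \emph{multiplicity} $m_p(y)$ of $y\in V(p)$ is the largest $s$
such that $\Delta_y^s$ divides $N(p)$, where
$\Delta_y(x):=x^2-x\,t(y)+n(y)$.
\end{definition}

For $y\in\Sp_\zeta$ we have $\Delta_y(z)=(z-\zeta)(z-\bar\zeta)$. In \cite{GP},
divisibility is meant among slice regular functions, that is, $G/\Delta_y^s$
is required to be entire. This is the same as divisibility of polynomials,
because an entire rational function is a polynomial.

\section{The Fundamental Theorem of Algebra}
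\label{sec:FTA}

\begin{theorem}[Fundamental Theorem of Algebra with multiplicities]
\label{thm:FTA}
Let $p(x)=\sum_{j=0}^m x^ja_j$ be admissible, with $a_m\ne0$. There are
distinct spheres $\Sp_{z_1},\ldots,\Sp_{z_r}$ $(r\ge0)$, each containing a zero
of $p$, such that
\[V(p)\subseteq\bigcup_{k=1}^r\Sp_{z_k}=V(N(p)).\]
However the zeros $y_k\in V(p)\cap\Sp_{z_k}$ are chosen,
\[\sum_{k=1}^r m_p(y_k)=\tfrac12\deg N(p).\]
This sum equals $m$ if and only if $n(a_m)\ne0$. In particular,
$V(p)\ne\emptyset$ if $m>0$ and $n(a_m)\ne0$.
\end{theorem}

We first prove the two lemmas announced in the Introduction.

\begin{lemma}\label{lem:zero}
Let $u,v\in N_A$. Then $u+Jv=0$ for some $J\in\Sp_A$ if and only if
$(u+iv)(u^c+iv^c)=0$.
\end{lemma}

\begin{proof}
If $v=0$, both conditions mean $u=0$. Let $v\ne0$.

A nonzero $a\in N_A$ has inverse $a^{-1}=a^c/n(a)$ in the associative algebra
generated by $a$ and $a^c$. This algebra is finite--dimensional, so $a^{-1}$
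and $a^c$ are real polynomials in $a$. Thus the associative algebra generated
by $u$ and $v$ is stable under the antiinvolution and contains $K:=-uv^{-1}$.
Therefore $u=-Kv$ and
\begin{align*}
u+Jv&=(J-K)v,\\
(u+iv)(u^c+iv^c)&=(i-K)\,vv^c\,(i-K^c)=n(v)\big(n(K)-1-i\,t(K)\big).
\end{align*}
The first expression vanishes exactly when $J=K$, since $(xv)v^{-1}=x$ for all
$x\in A$ by Artin's Theorem. The second vanishes exactly when $n(K)=1$ and
$t(K)=0$. So both conditions mean $K\in\Sp_A$.
\end{proof}

\begin{lemma}\label{lem:sign}
If $p\ne0$ is admissible, then $G$ is a nonzero polynomial with real
coefficients which does not change sign on $\R$.
\end{lemma}

\begin{proof}
The function $h(z):=n(u(z))+n(v(z))$ is continuous and real--valued on $\C$.
On $\R$ we have $v=0$, hence $G=h$ by \eqref{eq:normal}. So $G$ is real--valued
on $\R$, and its coefficients are real.

By admissibility, $n$ is a real quadratic form on $\langle u(z),v(z)\rangle$
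which vanishes only at the origin. Such a form is definite, so $h(z)=0$ only if
$P(z)=0$. The polynomial $P$ has finitely many zeros, and their complement in
$\C$ is connected. Hence $h$ is everywhere positive or everywhere negative on
that complement, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FTA}]
By Lemma~\ref{lem:sign}, the non--real roots of $G$ come in conjugate pairs of
equal order, and its real roots have even order. Thus
\begin{equation}\label{eq:factor}
G(z)=\gamma\prod_{k=1}^r\big((z-z_k)(z-\bar z_k)\big)^{m_k},
\end{equation}
where $\gamma\in\R\setminus\{0\}$, $m_k\ge1$ and $z_1,\ldots,z_r$ are the
distinct roots with $\IM(z_k)\ge0$.

By \eqref{eq:value}, \eqref{eq:normal} and Lemma~\ref{lem:zero}, the sphere
$\Sp_z$ meets $V(p)$ if and only if $G(z)=0$, that is, if and only if $z$ is
one of the $z_k$. Formula \eqref{eq:value} for $N(p)$ reads
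$N(p)(\alpha+\beta J)=\RE G(z)+J\IM G(z)$, so $V(N(p))=\bigcup_k\Sp_{z_k}$.

The quadratic factors in \eqref{eq:factor} are pairwise coprime, and the
$k$--th one is $\Delta_{y_k}$. Hence $m_p(y_k)=m_k$, and comparing degrees
gives $2\sum_k m_k=\deg N(p)$. Finally, $\deg N(p)\le2m$, and the coefficient
of $x^{2m}$ in $N(p)$ is $n(a_m)$.
\end{proof}

\begin{remarks}
$(1)$ The condition $n(a_m)\ne0$ holds if $p$ is monic. It also holds if
$\langle a_0,\ldots,a_m\rangle\subseteq N_A$, in which case $p$ is admissible
because $u(z)$ and $v(z)$ lie in this span. It holds for every $p$ when $A$ is
$\HH$, $\Oc$ or a Clifford algebra $\R_n$ of signature $(0,n)$ with the usual
conjugation, because there the scalar part of $n(a)$ is the squared euclidean
length of $a$.

$(2)$ The proof also finds the zeros. Let $z=\alpha+i\beta$ be one of the
$z_k$. If $v(z)=0$, then $p$ vanishes on all of $\Sp_z$. Otherwise its only
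zero on $\Sp_z$ is $\alpha-\beta\,u(z)v(z)^{-1}$. This recovers
\cite[Theorem~17]{GP} for admissible polynomials.
\end{remarks}

\begin{example}\label{ex:counter}
Let $A$ be the algebra of real $2\times2$ matrices (the split quaternions),
and let $x^c$ be the adjugate of $x$. Then $n(x)=n(x^c)=\det x$, and $N_A$
consists of $0$ and the invertible matrices. Take
\[p(x)=1+xa_1+x^2a_2,\qquad
a_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\in\Sp_A,\qquad
a_2=\begin{pmatrix}0&0\\0&-1\end{pmatrix}.\]
For $z=\alpha+i\beta$ and $\lambda,\mu\in\R$, the matrix
\[\lambda u(z)+\mu v(z)=
\begin{pmatrix}
\lambda&\lambda\alpha+\mu\beta\\
-\lambda\alpha-\mu\beta&\lambda(1-\alpha^2+\beta^2)-2\mu\alpha\beta
\end{pmatrix}\]
has determinant $\lambda^2(1+\beta^2)+\mu^2\beta^2$. This vanishes only if
$\lambda=\mu\beta=0$, and then the matrix is zero. So $p$ is admissible of
degree $2$. However, $G(z)=\det P(z)=1$, and $V(p)=\emptyset$.

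One can check directly that $p$ has no zero even in the whole of $A$. If
$\varepsilon_1,\varepsilon_2$ is the standard basis of $\R^2$, then for every
$x\in A$
\[p(x)\varepsilon_1=\varepsilon_1-x\varepsilon_2,\qquad
p(x)\varepsilon_2=\varepsilon_2+x\,p(x)\varepsilon_1.\]
Thus $p(x)=0$ would give $\varepsilon_2=0$.
\end{example}

\begin{example}
With the same $A$, $a_1$, $a_2$ and $P$, let $q(x)=x^3+x^2a_1+xa_2$. Its
complex value is $z^3P(1/z)$ for $z\ne0$, and $0$ for $z=0$. Multiplication by
a nonzero complex number does not change the span of the real and imaginary
parts, so $q$ is admissible. It is monic and $N(q)=x^6$. Hence $0$ is its only
zero in $Q_A$ and $m_q(0)=3$, in agreement with Theorem~\ref{thm:FTA}. Yet
$x^2$ does not divide $q$, and $q/x$ is not admissible, since
$a_2\notin N_A$. In general, then, the multiplicity of a real zero $y$ cannot
be found by dividing out powers of $x-y$, contrary to the remark after
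\cite[Definition~14]{GP}. The sign argument of Lemma~\ref{lem:sign} avoids
this difficulty.
\end{example}

\end{document}
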